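\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}

\begin{document}

\title{A short proof of the volume estimates for sections of a convex body by cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 52A40}
\keywords{Convex body, section, cone, centroid, Gr\"unbaum's inequality}

\begin{abstract}
Fradelizi, Meyer and Yaskin compared the volumes that cones cut from a convex body with centroid at the origin. We prove their estimates from the Brunn--Minkowski inequality, using one auxiliary body. We recover their constant for opposite cones and improve it in the isotropic case, where we also correct one term that is false as stated. For half-spaces, a few lines based on Jensen's inequality give the sharp constant.
\end{abstract}

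\maketitle

\section{Introduction}

Throughout, $K\subset\R^n$ is a convex body which is {\it centered}, meaning that $\int_K x\,dx=0$. We write $|\cdot|_d$ for $d$-dimensional volume, $B_2^n$ for the Euclidean unit ball, and $\theta^+=\{x:\langle x,\theta\rangle\ge0\}$. Gr\"unbaum \cite{G60} showed that each half-space $\theta^+$ contains at least the proportion $(n/(n+1))^n$ of the volume of $K$.

A section of $K$ through the origin need not be centered. Fradelizi, Meyer and Yaskin \cite{FMY} proved that it still obeys an inequality of this kind, and that cones may take the place of half-spaces. Their main theorem has two parts. The first compares the volumes cut from $K$ by two opposite cones. The second compares $K$ with a ball when $K$ is {\it isotropic}, that is, when $\int_K\langle x,u\rangle^2dx$ has the same value for all unit vectors $u$. The half-space case settled a problem of Meyer and Reisner \cite{MR}, and its best constant was later found by Myroshnychenko, Stephen and Zhang \cite{MSZ}, following \cite{MNRY}. For general cones we know of no proof other than the original one.

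That proof attaches to $K$ three of Ball's bodies \cite{B88}, with exponents $p$, $k+1$ and $k+2$, and chains together estimates for their geometric distances. We keep only the body of exponent $k+1$. Its first absolute moments are proportional to those of $K$, and this gives one inequality, (\ref{key}) below, from which the estimates for opposite cones and for isotropic bodies both follow. The other two bodies, the geometric distances, the asymptotics of the Beta function and the separate case $k=n$ all disappear. In the isotropic estimate, the factor $a^{kp}$ of \cite{FMY}, with $a$ an unspecified absolute constant, improves to $(2k)^p$. The Brunn--Minkowski inequality is the only geometric result that we quote.

The use of the remaining body is an idea of \cite{FMY}. So for general cones our proof shortens theirs and is not independent of it; we did not manage to remove this body and keep their constant. For half-spaces, the case used for the Meyer--Reisner problem, we give a different proof that needs no auxiliary body and yields a strengthening of the theorem of \cite{MSZ}.

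One term of the original statement cannot be recovered. The arXiv version of \cite{FMY} also asserts the isotropic estimate with the constant $n^p$. This holds for $k=n$ but is false in general, as Remark 1 shows. We prove it with $n^{n-k+p}$.

Section 2 contains four lemmas with their proofs. The theorem on cones is stated and proved in Section 3. Section 4 deals with half-spaces and the Meyer--Reisner problem.

\section{Preliminary lemmas}

Let $m\ge0$ be an integer. We call a function {\it $1/m$-concave} if it equals $g^m$ on a convex body $\Omega$ and vanishes elsewhere, where $g\ge0$ is concave on $\Omega$ and not identically zero. For $m=0$ we mean the indicator of $\Omega$, and take $g=1$. Such functions are log-concave. The support function and the radial function of a convex body $P$ are denoted by $h_P$ and $r_P$.

The second inequality of the first lemma is due to Fradelizi \cite{F97}.

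\begin{lemma}\label{max}
For $\Omega\subset\R^k$ and $g$ as above,
$$\sup g\cdot\int_\Omega g^m\le\Big(1+\frac{k}{m+1}\Big)\int_\Omega g^{m+1}.$$
If $\int_\Omega x\,g(x)^m dx=0$, then $\sup g\le\big(1+\frac{k}{m+1}\big)g(0)$.
\end{lemma}

\noindent{\bf Proof.}
For $z\in\Omega$ and $0\le t\le1$, the set $(1-t)\Omega+tz$ lies in $\Omega$, so
$$\int_\Omega g^{m+1}\ge(1-t)^k\int_\Omega\big((1-t)g(x)+tg(z)\big)^{m+1}dx .$$
Equality holds at $t=0$. Differentiating there gives $(m+1)g(z)\int g^m\le(k+m+1)\int g^{m+1}$. If $g^m$ has barycenter $0$, Jensen's inequality gives $\int g\cdot g^m\le g(0)\int g^m$. \qed

\medskip
Next comes the crossing argument behind the moment inequalities of Berwald \cite{Be47} and Borell \cite{Bor73}.

\begin{lemma}\label{cross}
Let $p\ge1$, and let $\varphi:[0,\infty)\to[0,H]$ be $1/m$-concave with $\varphi(0)>0$. Put
$$\varphi_-=H\,{\bf 1}_{[0,\ell_-]},\qquad \varphi_+(r)=\varphi(0)(1-r/\ell_+)^m\,{\bf 1}_{[0,\ell_+]}(r),$$
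with $\ell_\pm>0$ chosen so that $\int_0^\infty r^{p-1}\varphi_\pm=\int_0^\infty r^{p-1}\varphi$. Then, for every nondecreasing $w:[0,\infty)\to\R$,
$$\int_0^\infty w\,r^{p-1}\varphi_-\le\int_0^\infty w\,r^{p-1}\varphi\le\int_0^\infty w\,r^{p-1}\varphi_+ .$$
\end{lemma}

\noindent{\bf Proof.}
Each of the differences $\delta=\varphi_--\varphi$ and $\delta=\varphi-\varphi_+$ is nonnegative before some point $t$ and nonpositive after it. For the first, take $t=\ell_-$. For the second, write $\varphi=g^m$. The concave function $g(r)-g(0)(1-r/\ell_+)$ vanishes at $0$, so it is nonnegative exactly on an initial segment of the support of $\varphi$; let $t$ be the end of that segment. In both cases $\int w\,r^{p-1}\delta=\int(w-w(t))\,r^{p-1}\delta\le0$. \qed

\medskip
For a convex body $P$, put $\|u\|_{P,q}=\big(\frac1{|P|}\int_P|\langle x,u\rangle|^qdx\big)^{1/q}$. The next lemma compares $P$ with a cone, in the manner of \cite{F99,FPS12}. For $q=2$, inequality (\ref{width}) goes back to Kannan, Lov\'asz and Simonovits \cite{KLS95}. Inequality (\ref{khin}) is a familiar one of Khintchine type; see \cite{MP89}.

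\begin{lemma}\label{moments}
If $P\subset\R^d$ is a centered convex body, $u,v\ne0$ and $q\ge1$, then
\begin{equation}\label{width}
\frac{h_P(u)}{h_P(v)}\le d\,\frac{\|u\|_{P,q}}{\|v\|_{P,q}},
\end{equation}
\begin{equation}\label{khin}
\|u\|_{P,2}\le2\|u\|_{P,1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $\beta$ be a random variable with ${\mathbb P}(\beta\ge t)=(1-t)^d$ for $0\le t\le1$. Put $\xi=1-(d+1)\beta$, so that $\E\xi=0$. Suppose that $\phi\ge0$ is a nonconstant affine function on a convex body $Q\subset\R^d$, with mean $\mu$. By the Brunn--Minkowski inequality, $t\mapsto|\{x\in Q:\phi(x)\ge t\}|/|Q|$ is $1/d$-concave on $[0,\infty)$, and its integral is $\mu$. Lemma \ref{cross} applies with $p=1$ and $\ell_+=(d+1)\mu$. Taking for $w$ the right derivative of a convex function $W$, we get
\begin{equation}\label{order}
\frac1{|Q|}\int_Q W(\phi)\le\E\,W\big((d+1)\mu\beta\big).
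\end{equation}

Let $h=h_P(u)$. Inequality (\ref{width}) follows from
$$\frac hd\,(\E|\xi|^q)^{1/q}\le\|u\|_{P,q}\le h\,(\E|\xi|^q)^{1/q}.$$
The upper bound is (\ref{order}) for $Q=P$, $\phi=h-\langle\cdot,u\rangle$ and $W(t)=|h-t|^q$. For the lower bound, take $z\in P$ with $\langle z,u\rangle=h$, and let $X$ be uniform in $P$. Polar coordinates at $z$ give $X=\beta z+(1-\beta)Y$, where $Y$ is the far end of the chord from $z$ through $X$, and $\beta$ has the law above and is independent of $Y$. Since $\E X=0$, we have $\E Y=-z/d$. Thus $\E(X\mid\beta)=-\xi z/d$, and Jensen's inequality applies.

For (\ref{khin}), let $t$ be a median of $U=\langle X,u\rangle$. The hyperplane $\langle x,u\rangle=t$ bisects $P$; let $\mu_\pm$ be the means of $|U-t|$ on the two halves. Since $\E((d+1)\beta)^2=2(d+1)/(d+2)\le2$, applying (\ref{order}) with $W(s)=s^2$ on each half gives
$$\E U^2\le\E(U-t)^2\le\mu_+^2+\mu_-^2\le4(\E|U-t|)^2\le4(\E|U|)^2.\eqno\qed$$

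The last lemma is Ball's \cite{B88}, proved by Busemann's method of matching quantiles \cite{Bu49}. Given $f:\R^k\to[0,\infty)$, write
$$I_q(x)=\int_0^\infty r^{q-1}f(rx)\,dr,\qquad\text{so that}\qquad I_q(\lambda x)=\lambda^{-q}I_q(x)\quad(\lambda>0).$$

\begin{lemma}\label{ball}
Let $f$ be $1/m$-concave on $\R^k$, with $0$ in the interior of its support. Then $L=\{x:I_{k+1}(x)\ge1\}$ is a convex body, $I_{k+1}=1$ on its boundary, and
\begin{equation}\label{transfer}
\int_L w=\frac1{k+1}\int_{\R^k}w f
\end{equation}
for every continuous, positively $1$-homogeneous function $w$.
\end{lemma}

\noindent{\bf Proof.}
The set $L$ is star-shaped, and its radial function $I_{k+1}^{1/(k+1)}$ is bounded away from $0$ and $\infty$ on the sphere. Polar coordinates give (\ref{transfer}), so only convexity remains.

Let $x=\lambda_1x_1+\lambda_2x_2$ be a convex combination of points of $L$. For $0<t<1$, define $r_i(t)$ by $\int_0^{r_i}s^kf(sx_i)\,ds=t$. Then $r_i$ is increasing and $C^1$, and $r_i^kf(r_ix_i)\,r_i'=1$. Define $r$ by $1/r=\lambda_1/r_1+\lambda_2/r_2$, and let $\mu_i=\lambda_ir/r_i$. We have
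$$\mu_1+\mu_2=1,\qquad rx=\sum_i\mu_i\,r_ix_i,\qquad r'=\sum_i\mu_i\,\frac r{r_i}\,r_i' .$$
By log-concavity and two uses of the arithmetic-geometric mean inequality,
$$r^kf(rx)\,r'\ge\prod_i\Big(\frac r{r_i}\Big)^{(k+1)\mu_i}\ge\Big(\sum_i\mu_i\frac{r_i}r\Big)^{-(k+1)}=1 .$$
Integrating over $0<t<1$ gives $I_{k+1}(x)\ge1$. \qed

\section{Main results}

\begin{theorem}\label{main}
Let $1\le p\le k\le n$ be integers, and put
$$A=\Big(1+\frac{k}{n+1-k}\Big)^{n-k}\binom{n+p-k}{p}\binom{n+1}{k+1}^{-\frac p{k+1}} .$$
Consider a centered convex body $K\subset\R^n$, a subspace $F$ of codimension $k$, a $p$-dimensional subspace $G\subset F^\perp$, and a closed cone $C\subset G$ with vertex $0$ and $|C\cap B_2^n|_p>0$. All volumes below are $(n-k+p)$-dimensional.

\noindent
{\rm(1)} One has $|K\cap(F-C)|\le k^pA\,|K\cap(F+C)|$.

\noindent
{\rm(2)} If $K$ is isotropic and $b=\min\{n^{n-k+p},\,(2k)^pA\}$, then
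$$b^{-1}\,\frac{|B_2^n\cap(F+C)|}{|B_2^n\cap(F+G)|}\le\frac{|K\cap(F+C)|}{|K\cap(F+G)|}\le b\,\frac{|B_2^n\cap(F+C)|}{|B_2^n\cap(F+G)|}.$$
\end{theorem}

The constant in (1) is that of \cite[Theorem 1]{FMY}. As $2k\le2^k$, part (2) contains their bound $a^{kp}A$ with $a=2$.

\medskip
\noindent{\bf Proof.}
Let $m=n-k$ and $f(x)=|K\cap(F+x)|_m$ for $x\in F^\perp$; if $m=0$, this is the indicator of $K$. The function $f$ is $1/m$-concave by the Brunn--Minkowski inequality, and its barycenter is $0$. By Lemma \ref{max}, $f\le H:=(1+\frac k{m+1})^mf(0)$. Polar coordinates in $G$ give
\begin{equation}\label{polar}
|K\cap(F+C)|=\int_Cf=\int_{C\cap S^{n-1}}I_p(\theta)\,d\theta ,
\end{equation}
where $d\theta$ is surface measure on the unit sphere of $G$ (counting measure if $p=1$).

Let $L\subset F^\perp$ be the body of Lemma \ref{ball}, and let $x,y\in\partial L$. Apply Lemma \ref{cross} with $w=r^{k+1-p}$, using its left inequality for $r\mapsto f(rx)$ and its right inequality for $r\mapsto f(ry)$. Since $I_{k+1}(x)=I_{k+1}(y)=1$ and $q\int_0^1r^{q-1}(1-r)^mdr=\binom{m+q}{q}^{-1}$, we obtain
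$$pI_p(x)=H\ell_-^p,\qquad pI_p(y)=\frac{f(0)\,\ell_+^p}{\binom{m+p}p},\qquad H\ell_-^{k+1}\le k+1\le\frac{f(0)\,\ell_+^{k+1}}{\binom{n+1}{k+1}} .$$
As $H\ge f(0)$, the last relation gives $\ell_-/\ell_+\le\binom{n+1}{k+1}^{-1/(k+1)}$. Hence $I_p(x)\le A\,I_p(y)$. By homogeneity, for all unit vectors $\theta,\theta'\in F^\perp$,
\begin{equation}\label{rays}
I_p(\theta)\le A\Big(\frac{r_L(\theta)}{r_L(\theta')}\Big)^pI_p(\theta').
\end{equation}

By (\ref{transfer}), the body $L$ is centered, and $\int_L|\langle x,u\rangle|\,dx=\frac1{k+1}\int_K|\langle x,u\rangle|\,dx$ for $u\in F^\perp$. So (\ref{width}), with $P=L$ and $q=1$, becomes
\begin{equation}\label{key}
\frac{h_L(u)}{h_L(v)}\le k\,\frac{\|u\|_{K,1}}{\|v\|_{K,1}},\qquad u,v\in F^\perp\setminus\{0\}.
\end{equation}

\medskip
\noindent{\bf Part (1).}
Taking $v=-u$ in (\ref{key}) gives $-L\subset kL$. Then (\ref{rays}) yields $I_p(-\theta)\le k^pA\,I_p(\theta)$, which we integrate over $C\cap S^{n-1}$.

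\medskip
\noindent{\bf Part (2).}
For unit vectors $u,v$, isotropy and (\ref{khin}) give
$$\|u\|_{K,1}\le\|u\|_{K,2}=\|v\|_{K,2}\le2\|v\|_{K,1}.$$
By (\ref{key}), $L$ lies between two balls about the origin whose radii have ratio $2k$. By (\ref{rays}), any two values of $I_p$ on the unit sphere have ratio at most $(2k)^pA$. The same is then true of its averages over $C\cap S^{n-1}$ and $G\cap S^{n-1}$. The corresponding function for $B_2^n$ is constant on the sphere, so (\ref{polar}) proves the estimate with $(2k)^pA$.

Finally, (\ref{width}) with $P=K$ and $q=2$ gives $\rho B_2^n\subset K\subset n\rho B_2^n$ for some $\rho>0$. For $\Gamma=F+C$ and for $\Gamma=F+G$, the quotient $|K\cap\Gamma|/|B_2^n\cap\Gamma|$ therefore lies between $\rho^{m+p}$ and $(n\rho)^{m+p}$. This proves the estimate with $n^{n-k+p}$. \qed

\medskip
\noindent{\bf Remarks}

\smallskip
\noindent{\bf 1.}
The term $n^{n-k+p}$ cannot be replaced by $n^p$. We use a section that also appears in \cite[Remark 1]{FMY}. Let $K$ be a centered regular simplex with vertices $v_1,\dots,v_{n+1}$; it is isotropic by symmetry. Its section by the span of $v_1$ and $v_2$ is the triangle with vertices $v_1$, $v_2$ and $z=-(v_1+v_2)/(n-1)$. Take $F=\R(v_1-v_2)$ and $C=[0,\infty)z$, so that $p=1$ and $k=n-1$. The half-plane $F+C$ cuts off a similar triangle, with ratio $2/(n+1)$. Hence
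$$\frac{|K\cap(F+C)|}{|K\cap(F+G)|}=\frac4{(n+1)^2}<\frac1{2n}\qquad\text{for } n\ge6,$$
whereas $b\le n^p$ would give the lower bound $1/(2n)$.

\smallskip
\noindent{\bf 2.}
The slip in \cite{FMY} is that a radial function is raised to the power $p$ and then integrated over the sphere of $F+G$, a space of dimension $n-k+p$. The two exponents agree when $k=n$, and in that case Theorem \ref{main} does give $n^p$.

\section{Half-spaces and the convex intersection body}

When $p=1$, Lemma \ref{max} is all that is needed. The next theorem, with $y=0$ in place of the maximum, is the sharp inequality of \cite{MSZ}. For $d=n$, proving Gr\"unbaum's inequality through the concavity of a power of the distribution function is a known method; compare \cite{FLLMT}.

\begin{theorem}\label{half}
Let $K\subset\R^n$ be a centered convex body, $E$ a subspace of dimension $d\ge1$, and $\theta\in E$ a unit vector. Then
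$$|K\cap E\cap\theta^+|_d\ge\Big(\frac d{n+1}\Big)^d\max_{y\in E^\perp}|K\cap(E+y)|_d .$$
\end{theorem}

\noindent{\bf Proof.}
Let $\Omega$ be the projection of $K$ onto $E^\perp$. By the Brunn--Minkowski inequality, the functions
$$\psi(x)=|K\cap(x+(E\cap\theta^+))|_d^{1/d},\qquad g(y)=|K\cap(E+y)|_d^{1/d}$$
are concave on $K$ and on $\Omega$ respectively. Fix $y$, and let $V(t)$ be the volume of the part of $K\cap(E+y)$ where $\langle x,\theta\rangle\ge t$. On this section $\psi(x)=V(\langle x,\theta\rangle)^{1/d}$, so the integral of $\psi$ over it is $\int V^{1/d}(-V')\,dt=\frac d{d+1}g(y)^{d+1}$. Jensen's inequality and the first part of Lemma \ref{max}, which is trivial when $\Omega$ is a point, now give
$$\psi(0)\,|K|\ge\int_K\psi=\frac d{d+1}\int_\Omega g^{d+1}\ge\frac d{n+1}\,\sup g\int_\Omega g^d=\frac d{n+1}\,\sup g\cdot|K|.\eqno\qed$$

With $d=n-k+1$, this gives Theorem \ref{main}(1) for $p=1$ with the optimal constant $\big(\frac{n+1}d\big)^d-1$.

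Now let $n\ge2$. The intersection body $I(K)$ has radial function $|K\cap u^\perp|_{n-1}$. As shown in \cite[Section 4]{FMY}, the convex intersection body $CI(K)$ of Meyer and Reisner has radial function
$$r_{CI(K)}(u)=\min_z\int_{K\cap u^\perp}(1-\langle z,y\rangle)^{-n}dy ,$$
where $z$ runs over the polar of $K\cap u^\perp$ in $u^\perp$. The integrand equals $1$ if $z=0$, and it is always at least $1$ where $\langle z,y\rangle\ge0$. Since $\big(\frac{n-1}{n+1}\big)^{n-1}\ge e^{-2}$, Theorem \ref{half} with $d=n-1$ yields the answer of \cite{FMY} to the Meyer--Reisner problem, with the constant that also follows from \cite{MSZ}:
$$e^{-2}I(K)\subset CI(K)\subset I(K).$$

\end{document}
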